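\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathrsfs,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cr}{\mathscr{C}(f)}
\newcommand{\Sd}{\mathscr{S}(f)}
\newcommand{\Xt}{\mathscr{X}(f)}
\newcommand{\Nd}{N(f)}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Neumann Domains as Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Pxx, 37D15, 58J50}
\keywords{Neumann domains, Neumann lines, Morse functions, gradient flow}

\begin{abstract}
The gradient flow of a Morse function divides a surface into Neumann
domains, whose topology is described by a theorem of Band and Fajman. We
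give a short and elementary proof of this theorem. Parametrizing the flow
lines by the value of the function presents the closure of a Neumann domain
as the image of a rectangle, from which all the claims are read off. One
claim requires a correction: the two endpoints of a level curve may
coincide. We determine when this happens and give an explicit Laplacian
eigenfunction for which it does.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Neumann domains were proposed by Zelditch \cite{Zel} and by
McDonald and Fulling \cite{MF} as a counterpart to the nodal domains of a
Laplacian eigenfunction. Their basic topology was established by Band and
Fajman \cite[theorem 1.4]{BF}. That theorem underlies later work on the
geometry and spectrum of these domains \cite{ABBE,BCE}, and parts of it have
been carried over to planar analytic eigenfunctions \cite{ABG,Kis}. For
Morse-Smale functions the shape of the domains is also described by the
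quadrangle lemma of Edelsbrunner, Harer and Zomorodian \cite{EHZ}. The
purpose of this paper is to derive the theorem, for all Morse functions,
from a single construction.

\subsection{Preliminaries}

Let $(M,g)$ be a closed connected smooth Riemannian surface, orientable or
not, and let $f$ be a smooth Morse function on $M$. We write $\Cr$, $\Sd$
and $\Xt$ for the sets of its critical points, saddles and extrema, and we
assume throughout that $\Sd\neq\emptyset$. If $\varphi$ is the flow of
$-\nabla f$ and $z\in\Cr$, put
\[
W^{s}(z)=\{x:\lim_{t\to\infty}\varphi(t,x)=z\},\qquad
W^{u}(z)=\{x:\lim_{t\to-\infty}\varphi(t,x)=z\}.
\]
A \emph{flow line} is a non-constant orbit of $\varphi$. On a surface, $f$
is \emph{Morse-Smale} precisely when no flow line joins two saddles.

\subsection{Definitions and main results}

\begin{defn}
A \emph{Neumann domain} with minimum $p$ and maximum $q$ is a connected
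component of $W^{s}(p)\cap W^{u}(q)$, where $p$ is a local minimum and $q$ a
local maximum of $f$. A \emph{Neumann line} is the closure of a flow line
which starts or ends at a saddle. The \emph{Neumann line set} is
\[
\Nd=\overline{\Sigma},\qquad\text{where}\quad
\Sigma=\bigcup_{r\in\Sd}W^{s}(r)\cup W^{u}(r).
\]
\end{defn}

We number the claims of the theorem as in \cite[theorem 1.4]{BF}.

\begin{thm}\label{thm:main}
Let $\Omega$ be a Neumann domain with minimum $p$ and maximum $q$, and let
$f(p)<c<f(q)$.

\smallskip\noindent\underline{Critical points}
\begin{enumerate}[label=(\roman*),series=main]
\item $\Cr\subset\Nd$.
\item $\Xt\cap\partial\Omega=\{p,q\}$.
\item If $f$ is Morse-Smale, then $\partial\Omega$ is a union of Neumann
lines, each joining a saddle to an extremum, and it contains one or two
saddles.
\end{enumerate}
\underline{Topology}
\begin{enumerate}[label=(\roman*),resume=main]
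\item $\Omega$ is open and simply connected.
\end{enumerate}
\underline{Level sets}
\begin{enumerate}[label=(\roman*),resume=main]
\item $\Omega\cap f^{-1}(c)\neq\emptyset$.
\item Every connected component of $\overline{\Omega}\cap f^{-1}(c)$ meets
$\partial\Omega$.
\item $\overline{\Omega}\cap f^{-1}(c)$ is the image of a curve
$\sigma_c:[0,1]\to M$ which meets $\partial\Omega$ exactly at its endpoints
and is injective, except that the endpoints may coincide. It is an embedded
closed interval if they are distinct, and an embedded circle otherwise.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{BF}, claim (vii) asserts that $\overline{\Omega}\cap f^{-1}(c)$ is
always an embedded closed interval. In that form the claim is false, by
proposition \ref{prop:closed} below. Theorem \ref{thm:main} gives the
original assertion for every $\Omega$ and $c$ for which it is true, since a
circle is not an interval. Claims (i)--(vi) are unchanged.
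\end{rem}

The theorem is a consequence of the following description of
$\overline{\Omega}$.

\begin{prop}\label{prop:rect}
Let $\Omega$ be as above and $R=[0,1]\times[f(p),f(q)]$. There is a
continuous map $\Phi:R\to M$ with $f(\Phi(s,t))=t$ and the following
properties.
\begin{enumerate}
\item $\Phi$ maps the interior of $R$ diffeomorphically onto $\Omega$, and
$\partial R$ onto $\partial\Omega$. It maps the bottom edge to $p$ and the
top edge to $q$.
\item Each of the two \emph{sides} $\Phi(0,\cdot)$ and $\Phi(1,\cdot)$ is a
chain of Neumann lines which leads from $p$ to $q$ through one or more
saddles.
\end{enumerate}
\end{prop}

The sides also tell us when the second alternative in (vii) occurs.

\begin{prop}\label{prop:closed}
The set $\overline{\Omega}\cap f^{-1}(c)$ is an embedded closed interval for
all $c\in(f(p),f(q))$ if and only if the two sides share no saddle. For a
Morse-Smale function this means that $\partial\Omega$ contains two saddles.
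The condition fails for some Morse-Smale functions, and for some Morse
eigenfunctions of the Laplacian.
\end{prop}

The proof in \cite{BF} treats the claims one at a time. It obtains (i) by
recognizing the sphere from a decomposition into stable manifolds, and (iv)
from the Mayer-Vietoris sequence. Claims (vi) and (vii) are then deduced
from (iv) by looking for extrema inside closed level curves. The proof of
(vii) also takes $\partial\Omega$ to be two monotone arcs which meet only at
$p$ and $q$, and this is the step that can fail. Our argument proves the
description of the boundary, and it uses no homology, no Jordan curve
theorem and no local model of the flow near a saddle.

The tools are classical. That the regions between separatrices carry
parallel flows goes back to Markus \cite{Mar} and Neumann \cite{Neu}. Lemma
\ref{lem:holder} is the Morse case of the length estimate of \L ojasiewicz
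\cite{Loj}. Parametrizing by height and passing to broken flow lines are
standard in Morse theory, see \cite{CJS,AM}. The argument for extrema in
lemma \ref{lem:bdry} is the one used for (ii) in \cite{BF}. Domains with a
slit, which are behind our examples, appear in \cite{ABBE} and are studied
in \cite{BCE} under the name of cracked domains.

Section \ref{sec:closed} contains the whole proof of theorem
\ref{thm:main}. The remaining sections are supplements: section
\ref{sec:dirichlet} deduces the version for a Dirichlet boundary, and
section \ref{sec:examples} proves proposition \ref{prop:closed}.

\section{The structure of Neumann domains on closed surfaces}
\label{sec:closed}

\subsection{Facts from Morse theory}

We use the following textbook facts
\cite[propositions 3.18, 3.19 and theorem 4.2]{BH}.
\begin{enumerate}[label=(F\arabic*)]
\item $\Cr$ is finite. Along a flow line $f$ decreases strictly, and the
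line converges to a critical point in each time direction.
\item $W^{s}(p)$ is open if $p$ is a minimum, and $W^{u}(q)$ is open if $q$
is a maximum.
\item Only finitely many flow lines start or end at a saddle.
\end{enumerate}
By (F1) and (F2), the Neumann domains are disjoint open unions of flow
lines, and their union is $M\setminus(\Sigma\cup\Xt)$. A flow line
parametrized by its \emph{height} $t=f$ is an integral curve of the vector
field
\[
X=\nabla f/|\nabla f|^{2},
\]
which is smooth on $M\setminus\Cr$.

\subsection{Two lemmata}

\begin{lem}\label{lem:holder}
There is a constant $K$ such that $\dist(x,y)\le K|f(x)-f(y)|^{1/2}$
whenever $x$ and $y$ lie in the closure of one flow line.
\end{lem}

\begin{proof}
Near a critical point $z$ we have $|f-f(z)|=O(\dist(\cdot,z)^{2})$, and
$\dist(\cdot,z)=O(|\nabla f|)$ because the Hessian is invertible. Away from
the critical points $|\nabla f|$ is bounded below. Hence, for some constant
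$A$,
\[
|X|=\frac{1}{|\nabla f|}\le A\sum_{z\in\Cr}|f-f(z)|^{-1/2}
\]
on $M\setminus\Cr$. The integral of $|t-f(z)|^{-1/2}$ over an interval of
length $\delta$ is at most $4\sqrt{\delta}$. So the part of a flow line
between two heights which differ by $\delta$ has length at most
$4A\,|\Cr|\sqrt{\delta}$.
\end{proof}

\begin{lem}\label{lem:bdry}
$\partial\Omega\subset\Sigma\cup\{p,q\}$. In particular, $\partial\Omega$
meets each level set of $f$ in a finite set.
\end{lem}

\begin{proof}
As the Neumann domains are open and disjoint, none of them meets
$\partial\Omega$. Thus $\partial\Omega\subset\Sigma\cup\Xt$. If
$z\in\partial\Omega$ is a minimum, its neighborhood $W^{s}(z)$ meets
$\Omega\subset W^{s}(p)$, so $z=p$. Likewise a maximum in $\partial\Omega$
equals $q$. Finally, $\Sigma$ consists of finitely many points and flow
lines, and a flow line meets a level set at most once.
\end{proof}

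\subsection{Proofs of proposition \ref{prop:rect} and theorem
\ref{thm:main}}

\begin{proof}[Proof of proposition \ref{prop:rect}]
Write $a=f(p)$ and $b=f(q)$, fix $t_0\in(a,b)$ and let
$L=\Omega\cap f^{-1}(t_0)$, a smooth one-dimensional manifold. Each flow
line in $\Omega$ attains each height in $(a,b)$ exactly once. For $x\in L$,
let $\Phi(x,t)$ be the point of height $t$ on the flow line through $x$.
Since $\Phi$ and its inverse are given by the flow of $X$,
\begin{equation}\label{eq:product}
\Phi:L\times(a,b)\longrightarrow\Omega\quad\text{is a diffeomorphism.}
\end{equation}
In particular $L$ is connected. Set $\Phi(x,a)=p$ and $\Phi(x,b)=q$. By
lemma \ref{lem:holder},
\begin{equation}\label{eq:holder}
\dist\bigl(\Phi(x,t),\Phi(x,t')\bigr)\le K|t-t'|^{1/2}
\qquad(x\in L,\ t,t'\in[a,b]).
\end{equation}
As $\Phi$ is continuous in $x$ for each $t$, it is therefore continuous on
$L\times[a,b]$.

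\smallskip\noindent\emph{$L$ is an interval.}
Otherwise $L$ is a circle, and $\Omega\cup\{p,q\}=\Phi(L\times[a,b])$ is
compact. Then $\Omega$ is open and closed in the connected set
$M\setminus\{p,q\}$, hence equal to it, which leaves no room for a saddle.
We may thus identify $L$ with $(0,1)$.

\smallskip\noindent\emph{$\Phi$ extends to $R$.}
Fix $t\in(a,b)$. The set of limit points of $\Phi(s,t)$ as $s\to0$ is
\[
\bigcap_{0<\varepsilon<1}\overline{\Phi\bigl((0,\varepsilon)\times\{t\}\bigr)}.
\]
It is non-empty and connected, as a nested intersection of non-empty compact
connected sets. By \eqref{eq:product} it misses $\Omega$, so it lies in
$\partial\Omega\cap f^{-1}(t)$, which is finite by lemma \ref{lem:bdry}.
Hence it is a single point, and $\Phi(0,t):=\lim_{s\to0}\Phi(s,t)$ exists and
lies in $\partial\Omega$. Define $\Phi(1,t)$ in the same way, and send the
corners of $R$ to $p$ and $q$. The extended map is continuous in $s$ and
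still satisfies \eqref{eq:holder} and $f(\Phi(s,t))=t$, so it is continuous
on $R$. Its image is compact, and so equals $\overline{\Omega}$. This proves
(1).

\smallskip\noindent\emph{The sides.}
By lemma \ref{lem:bdry}, a side lies in $\Sigma$ apart from its endpoints
$p$ and $q$, so all other critical points on it are saddles. Between two
consecutive critical points the side is a uniform limit of the integral
curves $\Phi(s,\cdot)$ of $X$, and hence is itself an integral curve of $X$.
This piece is therefore a flow line joining the two points. It lies in
$\Sigma$, so at least one of its ends is a saddle. This proves (2).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By proposition \ref{prop:rect}, $\partial\Omega$ is the union of the two
sides. In particular
\begin{equation}\label{eq:pq}
\{p,q\}\subset\partial\Omega\subset\Nd.
\end{equation}

\noindent[(i)] Saddles belong to $\Nd$ by definition. If a minimum $z$ did
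not, then $W^{s}(z)\setminus\Nd$ would be a neighborhood of $z$. Any regular
point in it lies in a Neumann domain with minimum $z$, and \eqref{eq:pq}
for that domain gives $z\in\Nd$, a contradiction. Maxima are treated in the
same way.

\noindent[(ii)] The only extrema on a side are $p$ and $q$.

\noindent[(iii)] If no flow line joins two saddles, each side passes through
exactly one saddle, and consists of two Neumann lines joining it to $p$ and
to $q$. The saddles of the two sides may be equal or distinct.

\noindent[(iv)] $\Omega$ is open, and diffeomorphic to an open rectangle.

\noindent[(v)--(vii)] Since $f(\Phi(s,t))=t$, the set
$\overline{\Omega}\cap f^{-1}(c)$ is the image of $\sigma_c=\Phi(\cdot,c)$.
This curve maps $(0,1)$ injectively into $\Omega$ and maps $0$ and $1$ into
$\partial\Omega$, which gives all three claims.
\end{proof}

\begin{rem}
The level curve is smooth up to its endpoints, as stated in
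\cite{ABBE,BCE}. Indeed, near an endpoint $f^{-1}(c)$ consists of two or
four smooth arcs issuing from that point, by the implicit function theorem
or the Morse lemma, and the end of $\sigma_c$ runs along one of them.
\end{rem}

\section{Surfaces with Dirichlet boundary}\label{sec:dirichlet}

\noindent Let $D\subset M$ be a compact connected surface with piecewise
smooth boundary. Assume that $f$ vanishes on $\partial D$ and has a saddle
in $D$. This covers the setting of \cite[section 3]{BF}, where $D$ is simply
connected and $f$ is a Morse extension to $M$ of a Dirichlet eigenfunction
of $D$.

An extremum is isolated in its level set, so it cannot lie on $\partial D$.
Near a point of $B=\partial D\setminus\Sd$ the boundary coincides with
$f^{-1}(0)$, and the flow crosses it transversally. By (F1) a flow line
meets $\partial D$ at most once. In particular,
\begin{equation}\label{eq:once}
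\text{a flow line joining two extrema in $D$ does not meet $\partial D$.}
\end{equation}
Stopping the flow at the boundary, as in \cite{BF}, thus amounts to
intersecting flow lines with $D$, and the definitions given there take the
following form. The Neumann line set $N_D$ is the closure of
$D\cap\bigcup_{r\in\Sd\cap D}(W^{s}(r)\cup W^{u}(r))$. An \emph{inner}
Neumann domain is a Neumann domain of $f$ on $M$ whose minimum and maximum
lie in $D$. A \emph{boundary} Neumann domain of a minimum $p\in D$ is a
component of the union $\Omega_{p,\circ}$ of the forward orbits of the
points of $B\cap W^{s}(p)$. Those of a maximum are defined by replacing $f$
with $-f$. We recover \cite[theorem 3.13]{BF}, with (vii) corrected as
before.

\begin{thm}
Let $D$ and $f$ be as above.
\begin{enumerate}
\item $\Cr\cap D\subset N_D$.
\item Inner Neumann domains satisfy (ii) and (iv)--(vii) of theorem
\ref{thm:main}.
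\item A boundary Neumann domain $\Omega$ of a minimum $p$ is simply
connected, $f<0$ on $\Omega\setminus\partial D$, and
$\Xt\cap\partial\Omega=\{p\}$. The symmetric statement holds for maxima.
\end{enumerate}
\end{thm}

\begin{proof}
Claim (2) is a special case of theorem \ref{thm:main}.

\noindent[(3)] The set $B\cap W^{s}(p)$ is open in $B$. The flow of $X$
shows that $\Omega_{p,\circ}$ is open in $D$, and identifies $\Omega$ with
$L\times(f(p),0]$, where $L$ is a component of $B\cap W^{s}(p)$ and the
second coordinate is $f$. If $L$ were a circle, $\Omega\cup\{p\}$ would be
compact by lemma \ref{lem:holder}. Then $\Omega$ would be open and closed in
the connected set $D\setminus\{p\}$, and $D$ would contain no saddle. So $L$
is an open interval, and the first two assertions follow. Clearly
$p\in\partial\Omega$, and by (F2) no other minimum lies in $\partial\Omega$.
For a maximum $q\in\partial\Omega$, the open set $W^{u}(q)$ would meet
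$\Omega$, contrary to \eqref{eq:once}.

\noindent[(1)] Suppose that a minimum $p\in D$ is not in $N_D$. The Morse
lemma gives a small level circle $C\subset(D\cap W^{s}(p))\setminus N_D$. A
flow line through $C$ either enters $D$ through $B$ or starts at a maximum
in $D$. So $C$ is covered by inner and boundary Neumann domains. These are
disjoint and open in $D$, hence one of them contains $C$. This is
impossible, as the level sets in such a domain are open intervals. Maxima
are treated in the same way, and saddles lie in $N_D$ by definition.
\end{proof}

\section{On closed level curves}\label{sec:examples}

\begin{proof}[Proof of proposition \ref{prop:closed}]
The endpoints of $\sigma_c$ coincide exactly when the two sides meet at
height $c$. If they meet at a regular point, they share the Neumann line
through it, and hence a saddle. This proves the criterion. In the
Morse-Smale case each side carries exactly one saddle, which gives the
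second statement.

For the examples let $M=\{x^{2}+y^{2}+z^{2}=1\}$, with round metric $g_0$.
The function $x^{2}+z$ has four critical points, all non-degenerate: a
minimum $(0,0,-1)$, a saddle $(0,0,1)$ and two maxima
$(\pm\sqrt3/2,0,1/2)$. Having only one saddle, it is Morse-Smale, and the
two sides of each of its Neumann domains share that saddle.

Next, consider
\[
f=z\,(3+2x^{2}),\qquad g=\rho\,g_0,\qquad
\rho=\frac{2+24x^{2}}{3+2x^{2}}.
\]
From $-\Delta_{g_0}z=2z$ and $-\Delta_{g_0}(zx^{2})=12zx^{2}-2z$ we get
$-\Delta_{g_0}f=\rho f$, that is, $-\Delta_{g}f=f$. The function $f$ is odd
in $z$ and has no critical point on the equator. On the upper hemisphere
$f=(3+2x^{2})\sqrt{1-x^{2}-y^{2}}$, so $f_y$ vanishes only for $y=0$, where
\[
f_x=\frac{x(1-6x^{2})}{\sqrt{1-x^{2}}},\qquad f_{xy}=0,\qquad f_{yy}<0.
\]
Thus $f$ is a Morse function, with saddles at the two poles, and with two
maxima and two minima at the four points where $y=0$ and $x^{2}=1/6$.

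The reflections in $x$ and in $y$ preserve $f$ and $g$, so the great circles
$\{x=0\}$ and $\{y=0\}$ are invariant under the flow. They contain all four
Neumann lines at each pole, whence
\[
\Nd=\{x=0\}\cup\{y=0,\ x^{2}\le1/6\}.
\]
The hemisphere $\{x>0\}$ with its two slits removed is therefore a Neumann
domain $\Omega$, and $\overline{\Omega}=\{x\ge0\}$. On $\overline{\Omega}$
the function attains its largest value only at the maximum $q$ of $\Omega$,
which is an interior point of the hemisphere. For $c$ slightly below $f(q)$,
the set $\overline{\Omega}\cap f^{-1}(c)$ is thus a small circle around $q$.
\end{proof}

\section{Summary}

\noindent In the height parametrization a Neumann domain is the product of a
level curve and an interval. The presence of a saddle prevents the level
curve in the open domain from being a circle. The finiteness of the number
of Neumann lines gives it two endpoints, and lemma \ref{lem:holder} makes
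these endpoints depend continuously on the height. The resulting rectangle
accounts for all of theorem \ref{thm:main}. The correction to (vii) concerns
only the way in which the sides of the rectangle are glued. For an
eigenfunction we have $f(p)<0<f(q)$, and each of $\Omega\cap\{f>0\}$ and
$\Omega\cap\{f<0\}$ is connected by \eqref{eq:product}. So a Neumann domain
meets exactly two nodal domains, and the counting bound of
\cite[corollary 1.6]{BF} is unaffected.

\begin{thebibliography}{99}

\bibitem{AM} A.~Abbondandolo and P.~Majer, \emph{A Morse complex for
infinite dimensional manifolds, Part I}, Adv. Math. 197 (2005), 321--410.

\bibitem{ABBE} L.~Alon, R.~Band, M.~Bersudsky and S.~Egger, \emph{Neumann
domains on graphs and manifolds}, arXiv:1805.07612.

\bibitem{ABG} T.~V.~Anoop, V.~Bobkov and M.~Ghosh, \emph{Neumann domains of
planar analytic eigenfunctions}, arXiv:2410.07811.

\bibitem{BCE} R.~Band, G.~Cox and S.~K.~Egger, \emph{Defining the spectral
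position of a Neumann domain}, arXiv:2009.14564.

\bibitem{BF} R.~Band and D.~Fajman, \emph{Topological properties of Neumann
domains}, Ann. Henri Poincar\'e 17 (2016), 2379--2407; arXiv:1409.4793.

\bibitem{BH} A.~Banyaga and D.~Hurtubise, \emph{Lectures on Morse Homology},
Kluwer, 2004.

\bibitem{CJS} R.~L.~Cohen, J.~D.~S.~Jones and G.~B.~Segal, \emph{Morse
theory and classifying spaces}, preprint, 1995.

\bibitem{EHZ} H.~Edelsbrunner, J.~Harer and A.~Zomorodian,
\emph{Hierarchical Morse-Smale complexes for piecewise linear 2-manifolds},
Discrete Comput. Geom. 30 (2003), 87--107.

\bibitem{Kis} A.~Kislitsyn, \emph{On Courant-like bound for Neumann domain
count}, arXiv:2603.26279.

\bibitem{Loj} S.~\L ojasiewicz, \emph{Sur les trajectoires du gradient d'une
fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984,
115--117.

\bibitem{Mar} L.~Markus, \emph{Global structure of ordinary differential
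equations in the plane}, Trans. Amer. Math. Soc. 76 (1954), 127--148.

\bibitem{MF} R.~B.~McDonald and S.~A.~Fulling, \emph{Neumann nodal domains},
Philos. Trans. R. Soc. A 372 (2014), 20120505.

\bibitem{Neu} D.~A.~Neumann, \emph{Classification of continuous flows on
2-manifolds}, Proc. Amer. Math. Soc. 48 (1975), 73--81.

\bibitem{Zel} S.~Zelditch, \emph{Eigenfunctions and nodal sets}, Surv.
Differ. Geom. 18 (2013), 237--308.

\end{thebibliography}

\end{document}
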